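\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=purple]{hyperref}
\newcommand{\Br}{{\cal B}}
\newcommand{\Kb}{\,\overline{\!K}{}}
\newcommand{\LNP}{\Lambda_{\rm NP}}

\title{\bf Simultaneous bounds on lepton-flavor violation in\\ strangeness-changing \boldmath$\tau$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $|\Delta S|=1$ decays of a $\tau$ lepton into $\ell=e,\mu$ plus hadrons depend on 28 complex coefficients of the dimension-six standard model effective Lagrangian. Existing low-energy limits take these one at a time. We bound them with all 28 free and with arbitrary phases. The $|\Delta S|=1$ $\tau$ searches and $K^+\to\pi^+\nu\bar\nu$ leave exactly four complex directions unconstrained, and gauge invariance makes all four visible in $\tau\to\ell\rho^0,\ell\omega$. The amplitudes of these modes then determine the coefficients uniquely, and the maximum of each follows in closed form. For a new-physics scale of 1\,TeV, no coefficient can exceed 0.026 for $\ell=e$ or 0.035 for $\ell=\mu$ at 90\% confidence level. Twelve of them remain bounded whatever other dimension-six operators are present. We also obtain $\Br(\tau\to eK_L)<6.0\times10^{-7}$ and $\Br(\tau\to\mu K_L)<1.1\times10^{-6}$, and tighten twelve one-at-a-time limits by 10--20\% relative to the best current single-channel values.
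\end{abstract}

\tableofcontents
\newpage

An observation of charged-lepton-flavor violation (LFV) would establish physics beyond the standard model (SM), and the $\tau$ offers many hadronic channels in which to look for it \cite{review}. The data on strangeness-changing transitions have recently improved. Belle and Belle II have lowered the limits on $\tau\to\ell K^{*0}$ and $\tau\to\ell K_S$ \cite{BelleV,BelleKS}, and NA62 has measured the $K^+\to\pi^+\nu\bar\nu$ rate to 20\% \cite{NA62}.

He, Tandean, and Valencia \cite{HTV} analyzed the gauge-invariant operators behind these $\tau$ decays and showed that $K^+\to\pi^+\nu\bar\nu$ gives the best limit on several of them. Their bounds assume a single nonzero coefficient, as do the earlier ones in Refs.\,\cite{Black,Carpentier} and the later $|\Delta S|=1$ bounds of Ref.\,\cite{EIC}, which include renormalization-group running. General rate formulas are given in Ref.\,\cite{Plakias}, and the connection with leptonic kaon decays was revisited in Ref.\,\cite{Allwicher}. Fits with many $\tau$-flavor-violating operators exist, but they take the couplings to be universal \cite{Husek} or diagonal \cite{EIC,Global} in quark flavor. A model usually generates several operators at once, and their amplitudes can cancel. For instance, equal $\bar ds$ and $\bar sd$ axial couplings are known to drop out of $\tau\to\ell K_S$ \cite{Black}. To our knowledge, the only bounds on the full $|\Delta S|=1$ set that survive such cancellations come from Drell--Yan tails at the LHC \cite{Angelescu,HighPT}.

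In this paper we remove the one-coefficient assumption from the low-energy analysis. For each $\ell$ there are 14 complex coefficients, and the $|\Delta S|=1$ modes with existing data depend on only 12 combinations of them. The remaining two are exactly the ones that Cabibbo mixing carries into $\tau\to\ell\rho^0,\ell\omega$. These decays were not competitive in Ref.\,\cite{HTV}, but here they are what makes the allowed region bounded. We invert the relation between coefficients and amplitudes and maximize each coefficient over a confidence region built from the published event counts. The resulting limits, in Table \ref{sim}, are our main result. Relations of this kind between up- and down-quark couplings have been used for other transitions in Refs.\,\cite{Bause,Karmakar}.

\section{Effective Lagrangian\label{Leff}}

We use the operator basis of Ref.\,\cite{Warsaw} with the labels of Ref.\,\cite{HTV},
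\begin{equation}\label{L}
{\cal L}_{\rm NP}=\frac{1}{\LNP^2}\sum_{\ell=e,\mu}\;\sum_{k=1}^{6,6'}\big(c_k^{\ell\tau}Q_k^{\ell\tau}+c_k^{\tau\ell}Q_k^{\tau\ell}\big)+{\rm H.c.}\,,
\end{equation}
where, for lepton flavors $f$ and $f'$,
\begin{align}
Q_1^{ff'}&=\bar q_1\gamma^\eta q_2\;\bar l_f\gamma_\eta l_{f'}\,, &
Q_2^{ff'}&=\bar q_1\gamma^\eta\tau_Iq_2\;\bar l_f\gamma_\eta\tau_Il_{f'}\,, &
Q_3^{ff'}&=\bar d_1\gamma^\eta d_2\;\bar e_f\gamma_\eta e_{f'}\,,\nonumber\\
Q_4^{ff'}&=\bar d_1\gamma^\eta d_2\;\bar l_f\gamma_\eta l_{f'}\,, &
Q_5^{ff'}&=\bar q_1\gamma^\eta q_2\;\bar e_f\gamma_\eta e_{f'}\,,\nonumber\\
Q_6^{ff'}&=\bar l_fe_{f'}\;\bar d_1q_2\,, &
Q_{6'}^{ff'}&=\bar e_fl_{f'}\;\bar q_1d_2\,.
\end{align}
Here $q$ and $l$ are left-handed doublets, and $d$ and $e$ are right-handed singlets. The down-type fermions are mass eigenstates, so the upper component of $q_i$ is $\sum_jV_{ji}^*u_{jL}$. We choose $V_{ud}$ and $V_{us}$ real.

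As in Ref.\,\cite{HTV}, we match at tree level and define the scalar coefficients at 2\,GeV. Referring them to the TeV scale would strengthen their limits by the usual QCD factor of about two. From now on $c_k$ stands for $c_k\,(1\,{\rm TeV}/\LNP)^2$.

It is useful to sort the terms that mediate $\tau^-\to\ell^-$ by the chirality $\chi=L,R$ of $\ell$ and by the quark content. We write $(a_\sigma,b_\sigma)=(d,s)$ for $\sigma=1$ and $(s,d)$ for $\sigma=2$. With $\bar\chi$ the chirality opposite to $\chi$,
\begin{equation}\label{Llow}
{\cal L}_{\rm NP}\supset\frac{1}{{\rm TeV}^2}\sum_{\chi,\sigma}\Big[\bar\ell\gamma^\eta P_\chi\tau\;\bar a_\sigma\gamma_\eta\big(z_\sigma P_\chi+x_\sigma P_{\bar\chi}\big)b_\sigma+h_\sigma\,\bar\ell P_{\bar\chi}\tau\;\bar a_\sigma P_\chi b_\sigma\Big]\,.
\end{equation}
The labels $\ell$ and $\chi$ on the couplings are implicit. In terms of the $c_k$,
\begin{equation}\label{dict}
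\begin{array}{c|ccccc}
 & z_\sigma & x_\sigma & n_\sigma & h_1 & h_2\\ \hline
\chi=L & c_1+c_2 & c_4 & c_1-c_2+c_4 & c_6^{\ell\tau} & c_{6'}^{\tau\ell*}\\[2pt]
\chi=R & c_3 & c_5 & 0 & c_{6'}^{\ell\tau} & c_6^{\tau\ell*}
\end{array}
\end{equation}
In the first three columns $c_k$ means $c_k^{\ell\tau}$ for $\sigma=1$ and $c_k^{\tau\ell*}$ for $\sigma=2$. The combination $n_\sigma$ is the coupling of the quark vector current to neutrinos. For each $\ell$, Eq.\,(\ref{dict}) is an invertible change of variables, with eight couplings for $\chi=L$ and six for $\chi=R$.

\section{Amplitudes and rates\label{rates}}

We set $m_\ell=0$ in $\tau$ decays, so the two chiralities do not interfere. The effect of $m_\mu$ is assessed in Sect.\,\ref{constr}. The hadronic inputs are those of Ref.\,\cite{HTV}: $f_K=155.6$\,MeV, $f_{K^*}=206$\,MeV, $f_\rho=210.5$\,MeV, and $(m_u,m_d,m_s)=(2.2,4.7,95)$\,MeV. We add $f_\omega=197$\,MeV \cite{BSZ} and use $V_{ud}V_{us}=0.2192$. It is convenient to define
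\begin{equation}
{\cal N}=\frac{m_\tau^3}{128\pi\Gamma_\tau\,{\rm TeV}^4}=6.15\times10^{-3}\,{\rm GeV}^{-2}\,,\qquad r_M=\frac{m_M^2}{m_\tau^2}\,.
\end{equation}

\subsection{\boldmath$|\Delta S|=1$ semileptonic $\tau$ decays\label{dS1}}

The rates in this subsection are equivalent to those of Ref.\,\cite{HTV}. We recast them as sums of squares. With $\eta_L=-1$ and $\eta_R=1$, the quark structures in Eq.\,(\ref{Llow}) are
\begin{equation}
\tfrac12\gamma_\eta\big[(z_\sigma+x_\sigma)+\eta_\chi(z_\sigma-x_\sigma)\gamma_5\big]\qquad{\rm and}\qquad\tfrac12h_\sigma(1+\eta_\chi\gamma_5)\,.
\end{equation}

Only the vector current creates a $K^{*0}$ ($\sigma=1$) or a $\Kb^{*0}$ ($\sigma=2$). Hence
\begin{equation}\label{v}
\Br(\tau\to\ell K^*_\sigma)=g_V\sum_\chi|v_\sigma|^2\,,\qquad v_\sigma=z_\sigma+x_\sigma\,,
\end{equation}
with $g_V={\cal N}f_{K^*}^2(1-r_{K^*})^2(1+2r_{K^*})=2.19\times10^{-4}$.

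For a neutral kaon we use $\langle K|\bar a\gamma^\eta\gamma_5b|0\rangle=if_Kp^\eta$ and $\langle K|\bar a\gamma_5b|0\rangle=if_KB_0$, where $B_0=m_{K^0}^2/(m_s+m_d)$. The Dirac equation gives $p_\eta\,\bar u_\ell\gamma^\eta P_\chi u_\tau=m_\tau\bar u_\ell P_{\bar\chi}u_\tau$. The amplitude is therefore proportional to $z_\sigma-x_\sigma+\beta h_\sigma$, with $\beta=B_0/m_\tau=1.40$. Neglecting $CP$ violation in kaon mixing, $\sqrt2K_{S,L}=K^0\mp\Kb^0$, and so
\begin{equation}\label{k}
\Br(\tau\to\ell K_{S,L})=g_K\sum_\chi|k_\mp|^2\,,\qquad k_\mp=(z_1-x_1+\beta h_1)\mp(z_2-x_2+\beta h_2)\,,
\end{equation}
with $g_K=\frac12{\cal N}f_K^2(1-r_K)^2=6.33\times10^{-5}$. Limits from dedicated searches exist only for the $K_S$ modes.

The final states $\pi^-K^+$ ($\sigma=1$) and $\pi^+K^-$ ($\sigma=2$) contain a $P$ wave, dominated by the $K^*$, and an $S$ wave. With form factors from the measured $\tau\to\nu\pi K_S$ spectrum, the integrated rate of Ref.\,\cite{HTV} reads in our variables
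\begin{equation}\label{Kpi}
\Br\big(\tau\to\ell(\pi K)_\sigma\big)=10^{-4}\sum_\chi\Big[1.44\,|v_\sigma|^2+1.7\,|h_\sigma|^2+(-1)^\sigma\,0.54\,{\rm Re}(v_\sigma^*h_\sigma)\Big]\,.
\end{equation}
We also need the $S$ wave by itself. The identity $i\partial_\eta(\bar a\gamma^\eta b)=(m_b-m_a)\bar ab$ makes its amplitude proportional to $h_\sigma+(-1)^\sigma\hat\kappa\,v_\sigma$. Here $\hat\kappa=m_\tau(m_s-m_d)/\hat s$, and $\hat s$ is the squared $\pi K$ mass. Let $\kappa$ be the mean of $\hat\kappa$ over the $S$-wave spectrum of a scalar operator. Integrating over $\hat s$ gives
\begin{equation}
\Br_{S\text{-wave}}=g_S\sum_\chi\Big[\big|h_\sigma+(-1)^\sigma\kappa v_\sigma\big|^2+\big\langle(\hat\kappa-\kappa)^2\big\rangle|v_\sigma|^2\Big]\,.
\end{equation}
The $P$ wave does not involve $h_\sigma$, so the last two terms of Eq.\,(\ref{Kpi}) fix $g_S=1.7\times10^{-4}$ and $\kappa=0.16$. Dropping the variance, which is small and nonnegative, we have
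\begin{equation}\label{y}
\Br_{S\text{-wave}}\ge g_S\sum_\chi|y_\sigma|^2\,,\qquad y_1=h_1-\kappa v_1\,,\qquad y_2=h_2+\kappa v_2\,.
\end{equation}

\subsection{Other modes\label{other}}

\noindent{$\scriptscriptstyle\blacksquare$ \boldmath$K^+\to\pi^+\nu\bar\nu$}

\smallskip\noindent
Neutrino pairs of unlike flavor add incoherently to the flavor-conserving rate. They contribute \cite{HTV}
\begin{equation}\label{n}
\Delta\Br_{K^+}=\frac{5.17\times10^{-11}}{3}\,9700^2\sum_{\ell,\sigma}|n_\sigma|^2=1.62\times10^{-3}\sum_{\ell,\sigma}|n_\sigma|^2\,.
\end{equation}

\medskip\noindent{$\scriptscriptstyle\blacksquare$ \boldmath$\tau\to\ell\rho^0$ \bf and $\tau\to\ell\omega$}

\smallskip\noindent
Both $\bar q_1\gamma^\eta q_2$ and its conjugate contain $V_{ud}V_{us}\,\bar u_L\gamma^\eta u_L$. The operator $Q_k^{\ell\tau}$ and the conjugate of $Q_k^{\tau\ell}$ thus feed the same $\tau^-\to\ell^-$ amplitude,
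\begin{equation}
{\cal L}_{\rm NP}\supset\frac{V_{ud}V_{us}}{{\rm TeV}^2}\;\bar u_L\gamma^\eta u_L\sum_\sigma\bar\ell\gamma_\eta\big[(c_1-c_2)P_L+c_5P_R\big]\tau\,.
\end{equation}
The formulas of Ref.\,\cite{HTV} display only the $\sigma=1$ term. That suffices for a single coefficient, but the coherent sum is essential here. By Eq.\,(\ref{dict}), $c_1-c_2=n_\sigma-x_\sigma$ for $\chi=L$ and $c_5=x_\sigma$ for $\chi=R$. Consequently, for $M=\rho^0,\omega$,
\begin{equation}\label{u}
\Br(\tau\to\ell M)=g_M\sum_\chi|u|^2\,,\qquad u=x_1+x_2-n_1-n_2\,,
\end{equation}
where $g_M=\frac12{\cal N}(V_{ud}V_{us})^2f_M^2(1-r_M)^2(1+2r_M)$. Numerically, $g_\rho=5.93\times10^{-6}$ and $g_\omega=5.18\times10^{-6}$.

\medskip\noindent{$\scriptscriptstyle\blacksquare$ \boldmath$K^+,\pi^+\to\ell^+\nu_\tau$}

\smallskip\noindent
The charged-current parts of $Q_{2,6,6'}$ multiply the SM leptonic widths by $1+\epsilon^2$, with
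\begin{align}\label{eps}
\epsilon_\ell^K&=\frac{V_{ud}/V_{us}}{2\sqrt2\,G_F\,{\rm TeV}^2}\left|\frac{m_{K^+}^2\,c_{6'}^{\ell\tau}}{m_\ell(m_s+m_u)}\pm2c_2^{\ell\tau}\right|=\left|\frac{0.329\,{\rm GeV}}{m_\ell}\,c_{6'}^{\ell\tau}\pm0.26\,c_2^{\ell\tau}\right|,\nonumber\\
\epsilon_\ell^\pi&=\frac{V_{us}/V_{ud}}{2\sqrt2\,G_F\,{\rm TeV}^2}\left|\frac{m_{\pi^+}^2\,c_6^{\tau\ell}}{m_\ell(m_d+m_u)}\pm2c_2^{\tau\ell}\right|=\left|\frac{0.0198\,{\rm GeV}}{m_\ell}\,c_6^{\tau\ell}\pm0.014\,c_2^{\tau\ell}\right|.
\end{align}
We will always take the less favorable relative sign.

\medskip
At tree level, no dimension-six operator outside Eq.\,(\ref{L}) contributes to $v_\sigma$, $y_\sigma$, $k_\pm$, or $n_\sigma$. Other operators can contribute to $u$ and to Eq.\,(\ref{eps}). Whenever we use those two, we assume, as does Ref.\,\cite{HTV}, that such operators are absent. Appendix \ref{diag} examines this assumption.

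\subsection{Coefficients in terms of amplitudes\label{inv}}

For each $\ell$ we now have 14 amplitudes with data: $v_{1,2}$, $y_{1,2}$, $k_-$, and $u$ for both chiralities, and $n_{1,2}$. They determine the 14 couplings.

To see this, insert $z_\sigma=v_\sigma-x_\sigma$, $h_1=y_1+\kappa v_1$, and $h_2=y_2-\kappa v_2$ into Eq.\,(\ref{k}). With $\xi=\beta\kappa=0.224$, the result is
\begin{equation}\label{kk}
k_\mp=(1+\xi)v_1\mp(1-\xi)v_2+\beta(y_1\mp y_2)-2(x_1\mp x_2)\,.
\end{equation}
Thus $k_-$ fixes $x_1-x_2$, while Eq.\,(\ref{u}) fixes $x_1+x_2$. It follows that
\begin{equation}\label{x}
x_{1,2}=\frac{u+n_1+n_2}{2}\pm\frac{(1+\xi)v_1-(1-\xi)v_2+\beta(y_1-y_2)-k_-}{4}\,.
\end{equation}
The scalar coefficients are the $h_\sigma$ given above. From Eq.\,(\ref{dict}), the others are
\begin{align}\label{cs}
\chi=L:&\quad c_1=\tfrac12(v_\sigma+n_\sigma)-x_\sigma\,,\qquad c_2=\tfrac12(v_\sigma-n_\sigma)\,,\qquad c_4=x_\sigma\,,\nonumber\\
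\chi=R:&\quad c_3=v_\sigma-x_\sigma\,,\qquad c_5=x_\sigma\,.
\end{align}

The map from couplings to amplitudes is therefore invertible. Setting every amplitude except $u$ to zero gives all the directions to which the $|\Delta S|=1$ data are blind:
\begin{equation}\label{blind}
c_4^{\ell\tau}=c_4^{\tau\ell*}=-c_1^{\ell\tau}=-c_1^{\tau\ell*}\qquad{\rm and}\qquad c_5^{\ell\tau}=c_5^{\tau\ell*}=-c_3^{\ell\tau}=-c_3^{\tau\ell*}\,.
\end{equation}
There are two for each $\ell$, and all four produce $\tau\to\ell\rho^0,\ell\omega$.

\section{Numerical results\label{numeric}}

\subsection{Semileptonic \boldmath$\tau$ decays\label{counts}}

All the relevant $\tau$ searches are counting experiments, whose published inputs appear in Table \ref{data}. We take the quoted efficiencies to be independent of the operator and of the decay angles, as is implicit whenever the published limits are applied to effective couplings. The interference of the $S$ and $P$ waves then integrates to zero.

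\begin{table}[t]\centering
\begin{tabular}{|c|c||c|c|c|c||c|c|c|c|}\hline
 & & \multicolumn{4}{c||}{$\ell=e$} & \multicolumn{4}{c|}{$\ell=\mu$}\\
Hadrons & Amplitude & $\varepsilon$\,(\%) & $b$ & $N$ & $w/10^3$ & $\varepsilon$\,(\%) & $b$ & $N$ & $w/10^3$\\ \hline\hline
$K^{*0}$ & $v_1$ & 6.94 & 0.54 & 0 & 27.3 & 4.52 & 0.84 & 0 & 17.8\\
$\Kb^{*0}$ & $v_2$ & 7.45 & 0.25 & 0 & 29.3 & 4.58 & 0.58 & 1 & 18.0\\
$\pi^-K^+$ & $y_1$ & 4.07 & 0.55 & 0 & 10.8 & 2.62 & 0.64 & 0 & 6.97\\
$\pi^+K^-$ & $y_2$ & 3.97 & 0.18 & 0 & 10.6 & 2.72 & 0.72 & 1 & 7.23\\
$K_S$ & $k_-$ & 10.3 & 0.85 & 0 & 16.8 & 10.2 & 1.07 & 1 & 16.7\\
$\rho^0$ & $u$ & 8.49 & 0.80 & 1 & 0.904 & 7.78 & 0.95 & 0 & 0.829\\
$\omega$ & $u$ & 5.41 & 0.74 & 0 & 0.503 & 3.27 & 0.32 & 0 & 0.304\\ \hline
\end{tabular}
\caption{Efficiencies $\varepsilon$, expected backgrounds $b$, and observed counts $N$ from Refs.\,\cite{BelleV,BelleKS,Bellehh}. The weight is $w=N_\tau\varepsilon g$, with $g$ the rate coefficient of Sect.\,\ref{rates}. The number of $\tau$ leptons is $N_\tau=1.796\times10^9$ for vector mesons, $1.564\times10^9$ for $\pi K$, and $2.583\times10^9$ for $K_S$ (Belle plus Belle II).\label{data}}
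\end{table}

Consider the events accepted by at least one of the searches for a given $\ell$. The $K^*$ and $\pi K$ selections overlap, so we must avoid counting signal twice. We count the $P$ wave only with the $K^*$ efficiency and the $S$ wave only with the $\pi K$ efficiency. The expected signal is then at least
\begin{equation}\label{s}
s_\ell=\sum_\chi\Big[\sum_\sigma\big(w_{v_\sigma}|v_\sigma|^2+w_{y_\sigma}|y_\sigma|^2\big)+w_k|k_-|^2+w_u|u|^2\Big]\,,
\end{equation}
where $w_u$ is the sum of the $\rho^0$ and $\omega$ weights. The number of events observed is at most the sum $N$ of the individual counts. For the background $b$ we add the entries for distinct final states, omitting the $\pi K$ entry whenever the corresponding $K^*$ search is included.

We define the upper limit $\bar s(N,b)$ by the standard prescription \cite{CLs}
\begin{equation}\label{cls}
\sum_{j=0}^N\frac{e^{-(\bar s+b)}(\bar s+b)^j}{j!}=0.1\sum_{j=0}^N\frac{e^{-b}\,b^j}{j!}\,.
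\end{equation}
The right side is at most 0.1, so $\bar s$ is never below the classical Poisson limit. Moreover, $\bar s$ increases with $N$ and does not increase with $b$, so our treatment of the overlap is conservative. The condition $s_\ell\le\bar s$ therefore defines a region of at least 90\% confidence level (CL) for all 14 couplings together.

Applied to single channels, Eq.\,(\ref{cls}) reproduces the published limits. For $eK^{*0}$, $\mu\Kb^{*0}$, $e\rho^0$, $eK_S$, and $\mu K_S$ it gives $(1.8,\,4.2,\,2.2,\,0.87,\,1.2)\times10^{-8}$, to be compared with $(1.9,\,4.3,\,2.2,\,0.8,\,1.2)\times10^{-8}$ \cite{BelleV,BelleKS}. Applied to all channels together, it gives
\begin{equation}\label{region}
s_e\le\bar s(1,3.18)=2.82\,,\qquad s_\mu\le\bar s(3,3.76)=4.05\,.
\end{equation}

\subsection{Other modes\label{other'}}

NA62 finds $\Br(K^+\to\pi^+\nu\bar\nu)=\big(9.6^{+1.9}_{-1.8}\big)\times10^{-11}$ \cite{NA62}. The LFV part cannot exceed the total, which is below $12.0\times10^{-11}$ at 90\% CL. Equation (\ref{n}) then implies
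\begin{equation}\label{nbar}
\sum_{\ell,\sigma}|n_\sigma|^2\le\bar n^2\,,\qquad\bar n=2.7\times10^{-4}\,,
\end{equation}
whatever happens to the flavor-conserving amplitudes. We use this for the simultaneous bounds.

For the one-at-a-time bounds we subtract the SM value $(8.60\pm0.42)\times10^{-11}$ \cite{Buras}. A Gaussian truncated at zero then gives $\Delta\Br_{K^+}<3.9\times10^{-11}$.

The measured $e/\mu$ ratios of leptonic widths are $R_K=2.488(9)\times10^{-5}$ and $R_\pi=1.2327(23)\times10^{-4}$. Their SM values are $2.47653(34)\times10^{-5}$ and $1.23501(10)\times10^{-4}$, as collected in Ref.\,\cite{Allwicher}. The same Gaussian procedure yields
\begin{equation}\label{R}
\frac{1+(\epsilon_e^K)^2}{1+(\epsilon_\mu^K)^2}<1.0095\,,\qquad\frac{1+(\epsilon_e^\pi)^2}{1+(\epsilon_\mu^\pi)^2}<1.0021\,.
\end{equation}

\subsection{Constraints on \boldmath$c_k^{\ell\tau,\tau\ell}$\label{constr}}

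\noindent{$\scriptscriptstyle\blacksquare$ \bf All coefficients free}

\smallskip\noindent
Let $A_i$ run over the $\tau$ amplitudes in Eq.\,(\ref{s}). For any linear combination of them, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big|\sum_i\alpha_iA_i\Big|^2\le\bar s\,\sum_i\frac{|\alpha_i|^2}{w_i}\,,
\end{equation}
with equality on the boundary of the region for $A_i\propto\alpha_i^*/w_i$. By Sect.\,\ref{inv}, the $A_i$ and $n_\sigma$ can be chosen freely, so equality is reached by an actual set of coefficients.

Applying Eq.\,(\ref{CS}) to Eqs.\,(\ref{x}) and (\ref{cs}), we obtain for $k=1,3,4,5$ the exact maxima over the region of Eqs.\,(\ref{region}) and (\ref{nbar}),
\begin{align}\label{master}
\max|c_k|&=\sqrt{\bar s\left[D+\frac{1}{16}\left(\frac{p_1^2}{w_{v_1}}+\frac{p_2^2}{w_{v_2}}\right)\right]}+p_0\,\bar n\,,\nonumber\\
D&=\frac{1}{4w_u}+\frac{1}{16}\left(\frac{\beta^2}{w_{y_1}}+\frac{\beta^2}{w_{y_2}}+\frac{1}{w_k}\right).
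\end{align}
Table \ref{data} gives $D=2.04\times10^{-4}$ for $\ell=e$ and $D=2.59\times10^{-4}$ for $\ell=\mu$. The remaining constants are
\begin{equation}
\begin{array}{c|cccccc}
 & c_1^{\ell\tau} & c_1^{\tau\ell} & c_3^{\ell\tau} & c_3^{\tau\ell} & c_4^{\ell\tau,\tau\ell} & c_5^{\ell\tau,\tau\ell}\\ \hline
p_1 & 1-\xi & 1+\xi & 3-\xi & 1+\xi & 1+\xi & 1+\xi\\
p_2 & 1-\xi & 1+\xi & 1-\xi & 3+\xi & 1-\xi & 1-\xi\\
p_0 & 1/2 & 1/2 & 0 & 0 & 1/\sqrt2 & 0
\end{array}
\end{equation}
Over the same region, Eq.\,(\ref{CS}) keeps $|c_2|$ below 0.008 and $|c_{6,6'}|$ below 0.017 for $\ell=e$ and 0.025 for $\ell=\mu$. With the values in Table \ref{sim}, every coefficient thus satisfies
\begin{equation}\label{main}
\big|c_k^{e\tau,\tau e}\big|<0.026\,,\qquad\big|c_k^{\mu\tau,\tau\mu}\big|<0.035\,.
\end{equation}
Equivalently, the effective scale of every operator exceeds 6.2\,TeV for $\ell=e$ and 5.3\,TeV for $\ell=\mu$.

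The coefficients $c_{2,6,6'}$ do not depend on $u$ or $k_-$, so each can be bounded more tightly with a single $\tau$ channel. From Eqs.\,(\ref{v}) and (\ref{cs}), and from minimizing Eq.\,(\ref{Kpi}) over $v_\sigma$,
\begin{equation}\label{free}
|c_2|\le\frac12\sqrt{\frac{\Br(\tau\to\ell K^*_\sigma)}{g_V}}+\frac{\bar n}{2}\,,\qquad\sum_\chi|h_\sigma|^2\le\frac{\Br\big(\tau\to\ell(\pi K)_\sigma\big)}{1.65\times10^{-4}}\,.
\end{equation}
In the order $e\tau,\tau e,\mu\tau,\tau\mu$, the published limits are $(1.9,\,1.7,\,2.9,\,4.3)\times10^{-8}$ for $K^*$ \cite{BelleV} and $(3.1,\,3.7,\,4.5,\,8.6)\times10^{-8}$ for $\pi K$ \cite{Bellehh}. Equation (\ref{free}) holds in the presence of arbitrary dimension-six operators.

Two electron couplings are restricted further by Eq.\,(\ref{R}), once the muon terms in its denominators are under control. Equations (\ref{eps}) and (\ref{free}) give $\epsilon_\mu^K<0.055$ and $\epsilon_\mu^\pi<0.005$. Then $\epsilon_e^K<0.112$ and $\epsilon_e^\pi<0.047$, which lead to the entries in parentheses in Table \ref{sim}.

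\begin{table}[t]\centering
\begin{tabular}{|c||c|c|c|c||c|}\hline
$k$ & $e\tau$ & $\tau e$ & $\mu\tau$ & $\tau\mu$ & Valid with any other operators\\ \hline\hline
1 & 24.3 & 24.5 & 32.8 & 33.2 & no\\
2 & 4.8 & 4.5 & 5.9 & 7.1 & yes\\
3 & 25.1 & 25.5 & 34.2 & 34.9 & no\\
4 & 24.5 & 24.5 & 33.0 & 33.0 & no\\
5 & 24.3 & 24.3 & 32.8 & 32.8 & no\\
6 & 13.7 & 15.0 (1.2) & 16.5 & 22.8 & yes, except in parentheses\\
$6'$ & 13.7 (0.18) & 15.0 & 16.5 & 22.8 & yes, except in parentheses\\ \hline
\end{tabular}
\caption{Upper bounds on $10^3\,|c_k|\,(1\,{\rm TeV}/\LNP)^2$ with all 28 complex coefficients free, from Eqs.\,(\ref{master}) and (\ref{free}) and 90\%-CL inputs. Entries in parentheses use the leptonic decays as well. The third digit is given only to allow checks.\label{sim}}
\end{table}

These bounds depend only mildly on our approximations.
\begin{itemize}
\item The redefinition $\ell_R\to-\ell_R$ flips the sign of $m_\ell$ and of all $\chi=R$ couplings. The maximum of each $|c_k|$ is therefore even in $m_\ell$, and the muon mass enters only at second order. It matters most in the $S$ wave, where the massive formulas of Ref.\,\cite{HTV} raise the scalar bounds by about 4\%.
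\item A 20\% change in $g_S$ moves the scalar bounds by about 10\% and Eq.\,(\ref{master}) by less than 2\%.
\item The kaon term is at most 3\% of any entry, so the confidence level assigned to $\bar n$ hardly matters.
\item We have neglected the uncertainties in $\varepsilon$ (about 5\%) and in $b$. Even setting all backgrounds to zero, which gives $\bar s=3.89$ and 6.68, would raise Eq.\,(\ref{main}) by only 17\% and 28\%.
\end{itemize}

For comparison, the Drell--Yan limit on a left-handed $ds\ell\tau$ coupling is about 0.13 in our units, at $2\sigma$ with 36\,fb$^{-1}$ \cite{Angelescu}. Background-free scaling to the full Run 2 sample, which is analyzed in Ref.\,\cite{HighPT}, would bring this to about 0.07. Equation (\ref{main}) is a factor of two or more below that value. It also does not require the mediators to be heavier than the multi-TeV energies probed at the LHC.

\medskip\noindent{$\scriptscriptstyle\blacksquare$ \boldmath$\tau\to\ell K_L$}

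\smallskip\noindent
Substituting $x_1+x_2=u+n_1+n_2$ into Eq.\,(\ref{kk}) expresses $k_+$ through amplitudes that are already constrained. Applying Eq.\,(\ref{CS}) to each chirality and summing, we find
\begin{equation}
\Br(\tau\to\ell K_L)\le g_K\left\{\sqrt{\bar s\left[\frac{4}{w_u}+\frac{(1+\xi)^2}{w_{v_1}}+\frac{(1-\xi)^2}{w_{v_2}}+\frac{\beta^2}{w_{y_1}}+\frac{\beta^2}{w_{y_2}}\right]}+2\sqrt2\,\bar n\right\}^2.
\end{equation}
The square bracket equals $3.29\times10^{-3}$ for $\ell=e$ and $4.20\times10^{-3}$ for $\ell=\mu$. Hence
\begin{equation}\label{KL}
\Br(\tau\to eK_L)<6.0\times10^{-7}\,,\qquad\Br(\tau\to\mu K_L)<1.1\times10^{-6}\,.
\end{equation}
Because both chiralities enter here, the second number has muon-mass corrections of up to about 10\%. Both limits are attained in the allowed region, close to the directions in Eq.\,(\ref{blind}). They are 75 and 90 times the corresponding $K_S$ limits.

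\medskip\noindent{$\scriptscriptstyle\blacksquare$ \bf One coefficient at a time}

\smallskip\noindent
The event counts also sharpen the conventional limits. For $c_3$ or $c_5$ we combine the $K_S$ search with the appropriate $K^*$ search. For $c_6$ or $c_{6'}$ we combine it with the appropriate $\pi K$ search. This gives
\begin{equation}\label{one}
|c_{3,5}|^2\le\frac{\bar s(N,b)}{w_{v_\sigma}+w_k}\,,\qquad|c_{6,6'}|^2\le\frac{\bar s(N,b)}{w_{y_\sigma}+\beta^2w_k}\,,
\end{equation}
with $N$ and $b$ summed over the two channels. We have $\bar s=2.30$ for $\ell=e$. For $\mu\tau$ and $\tau\mu$, respectively, $\bar s=3.01$ and 4.04 in the vector case and $\bar s=3.06$ and 3.97 in the scalar case.

Table \ref{single} separates the effect of newer data from that of the combination. The combination improves on the best single channel by about 20\% for eight coefficients and by about 10\% for four. It brings no gain for $c_{6,6'}^{\tau\mu}$. The three rows based on meson decays are only updates. The $K^+\to e^+\nu$ entry is slightly weaker than in Ref.\,\cite{HTV}, which used the experimental error alone, because the measured $R_K$ lies above its SM value.

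\begin{table}[t]\centering
\begin{tabular}{|c|c||c|c|c||c|}\hline
$k$ & Flavors & Ref.\,\cite{HTV} & Best channel & Combined & Processes\\ \hline\hline
1, 2, 4 & all & 0.40 & 0.16 & -- & $K^+\to\pi^+\nu\bar\nu$\\ \hline
3, 5 & $e\tau$ & 12 & 9.3 & 7.2 & $\tau\to eK^{*0},eK_S$\\
3, 5 & $\tau e$ & 12 & 8.8 & 7.1 & $\tau\to e\Kb^{*0},eK_S$\\
3, 5 & $\mu\tau$ & 17 & 11.5 & 9.3 & $\tau\to\mu K^{*0},\mu K_S$\\
3, 5 & $\tau\mu$ & 18 & 13.8 & 10.8 & $\tau\to\mu\Kb^{*0},\mu K_S$\\ \hline
6 & $e\tau$ & 14 & 8.0 & 7.3 & $\tau\to eK_S,e\pi^-K^+$\\
6 & $\tau e$ & 1.9 & 1.2 & -- & $\pi^+\to e^+\nu$\\
$6'$ & $e\tau$ & 0.13 & 0.15 & -- & $K^+\to e^+\nu$\\
$6'$ & $\tau e$ & 15 & 8.0 & 7.3 & $\tau\to eK_S,e\pi^+K^-$\\
6, $6'$ & $\mu\tau$ & 14 & 9.8 & 8.8 & $\tau\to\mu K_S,\mu\pi^-K^+$\\
6, $6'$ & $\tau\mu$ & 23 & 9.8 & 10.0 & $\tau\to\mu K_S,\mu\pi^+K^-$\\ \hline
\end{tabular}
\caption{Upper bounds at 90\% CL on $10^3\,|c_k|\,(1\,{\rm TeV}/\LNP)^2$ with one coefficient nonzero. ``Best channel'' uses the strongest current result for a single process, and ``Combined'' uses Eq.\,(\ref{one}).\label{single}}
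\end{table}

Searches for $\nu_\tau$ appearance may also be competitive for $c_{6'}^{\mu\tau}$, through $K^+\to\mu^+\nu_\tau$ in the beam. LFV meson decays in neutrino beams were studied in Refs.\,\cite{Dreiner,FASER}. A reliable limit needs the energy dependence of the detection efficiency, so we have not included one.

\section{Conclusions\label{conclusions}}

We have bounded all 28 dimension-six coefficients relevant to $|\Delta S|=1$ lepton-flavor-violating $\tau$ decay without restricting their relative sizes or phases. For each lepton flavor, the searches for $\tau\to\ell K^*,\ell\pi K,\ell K_S,\ell\rho^0,\ell\omega$ and the $K^+\to\pi^+\nu\bar\nu$ measurement constrain 14 independent amplitudes, one for each coefficient. This yields the closed-form limits in Table \ref{sim}, all below $0.035\,{\rm TeV}^{-2}$. For the scalar operators and those with right-handed leptons, the bounds from $\tau$ decays are within about a factor of two of the one-at-a-time $\tau$ limits of 2019. For $c_1$ and $c_4$, cancellations can weaken the kaon bound by two orders of magnitude.

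The bounds on $c_{2,6,6'}$ in Eq.\,(\ref{free}) need no assumption about other operators. Those on $c_{1,3,4,5}$ assume that no other operator cancels the $\rho^0$ and $\omega$ amplitudes. A search for $\tau\to\ell K_L$ at Belle II would remove this assumption, and any limit below Eq.\,(\ref{KL}) would exclude parameter space that is allowed today.

\appendix
\section{Quark-flavor-diagonal operators\label{diag}}

We show that, for $c_1$ and $c_4$, some assumption about the operators outside Eq.\,(\ref{L}) is unavoidable with the present searches. Fix the lepton indices to $\ell\tau$, and let ${\cal C}_k^{ij}$ be the coefficient of $Q_k$ with quark indices $i,j$ in place of $1,2$. Define $M={\cal C}_1-{\cal C}_2$ and $P={\cal C}_1+{\cal C}_2$. Charged leptons couple to left-handed up-type quarks through $VMV^\dagger$ and to down-type quarks through $P$ and ${\cal C}_4$. Neutrinos couple to down-type quarks through $M$ and ${\cal C}_4$.

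For any complex number $t$, choose
\begin{equation}
M^{ij}=t\,\zeta_i\zeta_j\,,\qquad\zeta=(V_{us},-V_{ud},0)\,,\qquad P^{12}=P^{21}=-{\cal C}_4^{12}=-{\cal C}_4^{21}=M^{12}\,,
\end{equation}
with all other entries of $P$ and ${\cal C}_4$ zero. The first component of $V\zeta$ vanishes, so there is no $\bar uu\,\bar\ell\tau$ coupling. There are no $\bar dd\,\bar\ell\tau$ or $\bar ss\,\bar\ell\tau$ couplings either. In addition, $v_\sigma=y_\sigma=k_-=n_\sigma=0$.

At tree level, every $\Delta S=0$ decay $\tau\to\ell+{\rm hadrons}$ therefore vanishes, as do all the modes in Table \ref{data} and the LFV part of $K^+\to\pi^+\nu\bar\nu$. Yet $c_4=-c_1=tV_{ud}V_{us}$ is arbitrary.

This direction is not hidden from $\tau\to\ell K_L$. Adding and subtracting the two relations in Eq.\,(\ref{kk}) gives
\begin{equation}
x_1=\frac{(1+\xi)v_1+\beta y_1}{2}-\frac{k_++k_-}{4}\,,\qquad x_2=\frac{(1-\xi)v_2+\beta y_2}{2}-\frac{k_+-k_-}{4}\,.
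\end{equation}
Only $|\Delta S|=1$ amplitudes appear on the right. Together with Eq.\,(\ref{cs}), a limit on $k_+$ would thus bound all 28 coefficients in the complete dimension-six theory.

\end{document}
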